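\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Explicit spectral gap for any growth exponent]{Explicit spectral gap for Schottky subgroups of $\SL(2,\ZZ)$ with arbitrary growth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
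Let $\Gamma$ be any nonelementary Schottky subgroup of $\SL(2,\ZZ)$, with growth exponent $\delta$. We prove that, in any bounded range of frequencies, the congruence coverings of $\Gamma\backslash\Hyp$ of large prime level have no new resonances to the right of $\delta-\delta^{25/4}/2000$. For almost all primes we obtain a gap proportional to $\delta$. The proofs rest on a version of the Bourgain--Gamburd expansion theorem with polynomial bounds, which we derive from incidence geometry in projective $3$-space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps for congruence coverings and main results}

Let $\Gamma$ be a finitely generated, nonelementary subgroup of $\SL(2,\ZZ)$ and let $S=\Gamma\backslash\Hyp$. The \emph{growth exponent} $\delta\in(0,1]$ of $\Gamma$ is the Hausdorff dimension of its limit set. For a prime $p$ we write $\Gamma_p$ for the kernel of reduction modulo $p$ on $\Gamma$, and $S_p=\Gamma_p\backslash\Hyp$. An eigenvalue of the Laplace--Beltrami operator of $S_p$, or a resonance of $S_p$, is \emph{new} if its multiplicity is larger on $S_p$ than on $S$. The rightmost resonance of $S$ is $\delta$, and the question is how close to it a new one can come.

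For $\Gamma=\SL(2,\ZZ)$ a numerical answer is Selberg's $\frac3{16}$-Theorem \cite{Se}. For groups of infinite index there are two kinds of results. Those of the first kind apply to every $\delta$ and show that a uniform gap exists. They are due to Bourgain, Gamburd and Sarnak \cite{BGS} for $\delta>\frac12$, and to Oh and Winter \cite{OW} and Magee, Oh and Winter \cite{MOW} for Schottky groups. All of them depend on the expansion theorem of Bourgain and Gamburd \cite{BG}, and they give no value for the gap. Kowalski \cite{Ko} worked out the constants of \cite{BG} for Cayley graphs. His gap is exponentially small in the reciprocal of the parameter that plays the role of $\delta$.

Results of the second kind give a formula for the gap but require a thick limit set. Gamburd \cite{Ga}, following Sarnak and Xue \cite{SX}, treated $\delta>\frac56$. Calder\'on and Magee \cite{CM} went further for Schottky groups. For prime levels their theorem reads as follows.

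\begin{thm}[Calder\'on--Magee]\label{thm:CM}
Let $\Gamma$ be a Schottky subgroup of $\SL(2,\ZZ)$ with $\delta>\frac45$, and let $\beta>\frac\delta6+\frac23$. For every large enough prime $p$, the surface $S_p$ has no new eigenvalue $s(1-s)$ with $s\geq\beta$.
\end{thm}

Soares \cite{So} obtained a related gap for Hecke congruence coverings and almost all primes, assuming the generalized Riemann hypothesis and again a thick limit set. Our main result removes the assumption on the limit set altogether. The gap depends on $\Gamma$ only through $\delta$, and it is a power of $\delta$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any nonelementary Schottky subgroup of $\SL(2,\ZZ)$, and let $T>0$.
\begin{enumerate}
\item For every large enough prime $p$, the surface $S_p$ has no new resonance with
\[
\re s\geq\delta-\frac{\delta^{25/4}}{2000},\qquad|\im s|\leq T.
\]
\item For all primes $p\leq X$, with $O_{\Gamma,T}(X^{99/100})$ exceptions, $S_p$ has no new resonance with
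\[
\re s\geq\delta-\frac{\delta}{150000},\qquad|\im s|\leq T.
\]
\end{enumerate}
\end{thm}

We can also allow cusps and torsion. In that generality we treat eigenvalues, in the whole range $\delta>\frac12$ in which $S$ has any.

\begin{thm}\label{thm:cusps}
Let $\Gamma$ be a finitely generated subgroup of $\SL(2,\ZZ)$ with $\delta>\frac12$. For every large enough prime $p$, the surface $S_p$ has no new eigenvalue $s(1-s)$ with
\[
s\geq\delta-\frac{(2\delta-1)^{25/4}}{2000}.
\]
\end{thm}

\subsection{Strategy of proof}

Both theorems follow from a statement about measures on $\SL(2,\ZZ)$. Let $\mu$ be a finitely supported probability measure on this group, and let $\rho(\mu)$ be the norm of convolution by $\mu$ on $\ell^2(\SL(2,\ZZ))$. Define
\[
N_p(\mu)=\max_{\pi,\,a}\|\pi(a)\|,\qquad\pi(a)=\sum_\gamma a(\gamma)\,\pi(\gamma\bmod p).
\]
Here $\pi$ runs through the nontrivial irreducible unitary representations of $\SL(2,\Fp)$, and $a$ through the complex functions with $|a|\leq\mu$. Real matrices carry the operator norm.

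\begin{thm}\label{thm:norms}
Suppose that $\mu$ is supported on matrices of norm at most $H$ and that $\rho=\rho(\mu)<1$.
\begin{enumerate}
\item If $\rho\leq H^{-\alpha}$ with $0<\alpha\leq1$, then $N_p(\mu)\leq H^{-\alpha^{25/4}/950}$ for every large enough prime $p$.
\item We have $N_p(\mu)\leq\rho^{1/70000}$ for all primes $p\leq X$, with $O_\mu(X^{99/100})$ exceptions.
\end{enumerate}
\end{thm}

The method of \cite{SX} reduces this to showing that a suitable convolution power of $\mu$ is spread over noticeably more than $p^2$ elements of $\SL(2,\Fp)$. Counting integer matrices achieves this only when $\mu$ is thick, which explains the thresholds $\frac56$ and $\frac45$. Bourgain and Gamburd use instead Helfgott's growth theorem \cite{He} and the Balog--Szemer\'edi--Gowers theorem. Each doubling of the length of the walk then gains a factor $p^{c\alpha}$, so the total length is exponential in $1/\alpha$. Polynomial bounds are known for covering the group by products of sets \cite{He,RS}, but they concern supports and not measures.

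We use neither of these two tools, and we obtain the following polynomial bound for measures.

\begin{thm}\label{thm:finite}
Let $0<b<1$ and let $p$ be a prime, large enough in terms of $b$. Let $\nu_1,\dots,\nu_k$ be probability measures on $\SL(2,\Fp)$ such that
\[
\nu_i\{g:g\xi=\xi'\}\leq p^{-b}\qquad\text{for all $i$ and all }\xi,\xi'\in\PP^1(\overline{\mathbb F}_p).
\]
If $k\geq2400\,b^{-25/4}$, then $\nu=\nu_1*\dots*\nu_k$ satisfies $\|\nu\|_2^2\leq p^{-7/3}$, and $\|\pi(\nu)\|\leq p^{-1/6}$ for every nontrivial irreducible representation $\pi$.
\end{thm}

Here is the idea. Take $x,x',g,y,y'$ at random from a set of $N$ elements. A collision $xgy=x'gy'$ says that $g$ conjugates $y'y^{-1}$ to $x'^{-1}x$. This forces two traces to agree, and then it confines $g$ to a line in the projective space of $2\times2$ matrices. Rudnev's point--plane theorem \cite{Ru} bounds the probability of the first event by about $N^{-1/2}$. The joints theorem with multiplicities of Zhang \cite{Zh} bounds that of the second by about $N^{-2/3}$ on average. Thus $N$ grows to $N^{7/6}$, provided the set does not concentrate on lines or on cosets of Borel subgroups. The key point is that these side conditions also improve under triple products, and at least as fast. This gives a closed system of four inequalities that can be iterated.

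Several ingredients have precedents. Helfgott's proof \cite{He} is built on the interplay between traces and centralizers. Lines in a three-dimensional group were used to count coincidences by Elekes and Sharir \cite{ES} and Guth and Katz \cite{GK}. Energies in the affine group were bounded with Rudnev's theorem in \cite{RS,PRRW}. The separation of transverse from coplanar lines in Lemma \ref{lem:broad} is the broad--narrow argument of Bourgain and Guth \cite{BoGu}.

\subsection{Applications to Cayley graphs}

Theorem \ref{thm:norms} gives numerical expansion for any finite symmetric set generating a nonelementary subgroup of $\SL(2,\ZZ)$. Consider Lubotzky's example, the four matrices
\[
\begin{pmatrix}1&\pm3\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm3&1\end{pmatrix}.
\]
Here $\rho=\sqrt3/2$ and $H=(3+\sqrt{13})/2$, so $\alpha=0.12$ is admissible. For large $p$, the nontrivial eigenvalues of the simple random walk on the resulting Cayley graph of $\SL(2,\Fp)$ therefore have modulus at most $1-2\cdot10^{-9}$. The gap obtained in \cite{Ko} is smaller than $2^{-2^{30}}$.

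Part (2) of Theorem \ref{thm:norms} should be compared with the work of Breuillard and Gamburd \cite{BrG} and Becker and Breuillard \cite{BB}. They prove expansion at almost all primes, uniformly over all generating sets. We fix the generating set, but our bound is an explicit absolute power of $\rho$.

\subsection{Further questions}

We treat prime levels only, and we do not compute how large $p$ must be. When $\delta$ is well above $\frac45$, Theorem \ref{thm:CM} gives a much wider gap than ours. We do not know whether a gap proportional to $\delta$ holds at all large primes. There is no reason to believe that $\frac{25}4$ is optimal. In particular, we make no use of the recent Szemer\'edi--Trotter theorem in positive characteristic of Lewko \cite{Le}.

\subsection{Organization of the article}

Section \ref{sec:prelim} introduces the geometry of $\SL(2,\Fp)$, the two incidence theorems and a lemma on random walks. The inequalities for triple products are proved in Section \ref{sec:estimate}. We iterate them in Section \ref{sec:iteration}, which contains the proofs of Theorems \ref{thm:norms} and \ref{thm:finite}. Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:cusps}.

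\section{Preliminaries}\label{sec:prelim}

This section has three parts. In Subsection \ref{sub:geometry} we define four measures of concentration on $\SL(2,\Fp)$. In Subsection \ref{sub:incidence} we put the incidence theorems in the form we need. Subsection \ref{sub:walks} concerns walks on $\SL(2,\ZZ)$. Throughout, $p\geq5$ is prime and $G=\SL(2,\Fp)$. Implied constants are absolute until the end of Section \ref{sec:estimate}.

\subsection{Lines and planes in $\SL(2,\Fp)$}\label{sub:geometry}

Let $\Mat$ be the space of $2\times2$ matrices over $\Fp$, and let $\bar x$ be the adjugate of $x\in\Mat$. The symmetric bilinear form $\langle x,y\rangle=\tr(\bar xy)$ is nondegenerate and invariant under left and right multiplication by $G$. It satisfies
\[
\det(x+y)=\det x+\langle x,y\rangle+\det y .
\]
We call the subspaces of $\Mat$ of dimensions $2$ and $3$ \emph{lines} and \emph{planes}, since this is what they are in $\PP(\Mat)=\PP^3(\Fp)$. Two elements of $G$ give the same point of $\PP(\Mat)$ only if they agree up to sign. A plane $\eta^\perp$ is \emph{singular} if $\det\eta=0$. For $\xi,\xi'\in\PP^1(\overline{\mathbb F}_p)$ put
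\[
G_{\xi,\xi'}=\{g\in G:g\xi=\xi'\}.
\]
We use three elementary facts.
\begin{itemize}
\item The matrices commuting with a nonscalar $u\in\Mat$ form the line $\Fp[u]$. So if $ug=gv$ with $g\in G$, then $\{m\in\Mat:um=mv\}$ is the line $\Fp[u]g$.
\item A line containing $g\in G$ equals $\Fp[X]g$ for some nonzero traceless $X$. Its intersection with $G$ lies in $G_{g^{-1}\xi,\xi}$, where $\xi$ is an eigenline of $X$.
\item A singular plane meets $G$ in a set $G_{\xi,\xi'}$. Indeed, if $\bar\eta=vw^{\mathsf T}$ has rank one, then $\langle\eta,g\rangle=w^{\mathsf T}gv$.
\end{itemize}

For a probability measure $\nu$ on $G$ we define
\begin{align*}
E(\nu)&=\sum_g\nu(g)^2, & L(\nu)&=\max_{W\text{ a line}}\nu(W),\\
B(\nu)&=\max_{\xi,\xi'}\nu(G_{\xi,\xi'}), & Q(\nu)&=\max_{X,Z}\nu\{g:\tr(g^{-1}XgZ)=0\},
\end{align*}
where $X$ and $Z$ are nonzero and traceless. These functionals are convex and invariant under left and right translations. Hence none of them increases when $\nu$ is convolved, on either side, with a probability measure. Moreover $E(\nu)\leq B(\nu)$ and $L(\nu)\leq B(\nu)$. It is convenient to put
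\[
\theta(\nu)=E(\nu)^{1/2}+L(\nu)+p^{-1}.
\]
For a nonempty set $A\subset G$ we write $u_A$ for the uniform probability measure on $A$, and $\theta(A)=\theta(u_A)$.

A nontrivial irreducible representation $\pi$ of $G$ has dimension at least $(p-1)/2$. By Plancherel's formula, every complex function $a$ on $G$ satisfies
\begin{equation}\label{eq:quasi}
\|\pi(a)\|^2\leq\frac{|G|}{\dim\pi}\|a\|_2^2\leq2p(p+1)\|a\|_2^2 .
\end{equation}

\subsection{Two incidence theorems}\label{sub:incidence}

The first is Rudnev's theorem \cite{Ru}, stated with points and planes interchanged by duality.

\begin{thm}[Rudnev]\label{thm:rudnev}
Let $P$ be a set of points and $\mathcal F$ a set of planes in $\PP^3(\Fp)$, with $|P|\leq|\mathcal F|$ and $|P|=O(p^2)$. If no line contains more than $k$ points of $P$, then the number of incidences is $\ll|\mathcal F|(|P|^{1/2}+k)$.
\end{thm}

\begin{lem}\label{lem:planes}
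Let $A\subset G$ be nonempty and let $m\geq1$ be an integer. Consider a multiset of at most $m|A|$ planes, each occurring at most $m$ times. Its number of incidences with $A$ is $\ll m|A|^2\theta(A)$.
\end{lem}

\begin{proof}
Let $P$ be the image of $A$ in $\PP(\Mat)$, and let $k=|A|L(u_A)$. We claim that for any set $\mathcal F$ of planes the number of incidences with $P$ is
\[
\ll(|P|+|\mathcal F|)\bigl(|P|^{1/2}+k+|P|/p\bigr).
\]
If $|P|\leq p^2$, this is Theorem \ref{thm:rudnev}, after enlarging $\mathcal F$ if necessary. Otherwise cut $P$ into $O(|P|/p^2)$ parts of size at most $p^2$. A line has $p+1$ points, so each part has $\ll(p^2+|\mathcal F|)p$ incidences, and the claim follows. The last factor in the claim is at most $|A|\theta(A)$. To finish, write the multiset as a union of $m$ sets and add up the bounds.
\end{proof}

The second theorem is the three-dimensional case of \cite[Theorem 5.1]{Zh}.

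\begin{thm}[Zhang]\label{thm:zhang}
Consider a multiset of $N$ lines in affine $3$-space over any field. For a point $z$, let $J(z)$ be the number of triples of these lines that pass through $z$ and are not coplanar. Then $\sum_zJ(z)^{1/2}\ll N^{3/2}$.
\end{thm}

The inequality is homogeneous, so it extends to lines with nonnegative real weights. It also holds in projective space, which is covered by four affine charts.

\begin{lem}\label{lem:broad}
Let $\omega\geq0$ be a function on the set of lines, with total sum $\Theta$, and put $\Phi(g)=\sum_{W\ni g}\omega(W)$. Suppose that
\[
\sum_{W:\ g\in W\subset\Pi}\omega(W)\leq D
\]
for every $g\in G$ and every plane $\Pi$ containing $g$. Then
\[
\sum_{g\in G:\ \Phi(g)>2D}\Phi(g)^{3/2}\ll\Theta^{3/2}.
\]
\end{lem}

\begin{proof}
Let $\Phi(g)>2D$. Choose a line $W_1$ through $g$, then a line $W_2\neq W_1$ through $g$, and then a line $W_3$ through $g$ outside the plane $W_1+W_2$. The second and third choices each exclude weight at most $D$. So the noncoplanar triples through $g$ have total weight at least $\Phi(g)^3/4$. Apply Theorem \ref{thm:zhang}.
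\end{proof}

\subsection{Random walks on $\SL(2,\ZZ)$}\label{sub:walks}

Let $\mu$, $H$ and $\rho$ be as in Theorem \ref{thm:norms}. Put $\check\mu(\gamma)=\mu(\gamma^{-1})$ and
\[
\mu_m=(\check\mu*\mu)^{*m}.
\]
This measure is supported on matrices of norm at most $R=H^{2m}$. We denote its reduction modulo $p$ by $\mu_{m,p}$. For an amenable subgroup $A$ of $\SL(2,\ZZ)$, the representation on $\ell^2(\SL(2,\ZZ)/A)$ is weakly contained in the regular one. Consequently
\begin{equation}\label{eq:kesten}
\|\mu_m\|_2\leq\rho^{2m},\qquad\mu_m(\gamma A)\leq\rho^{2m}\quad\text{for every }\gamma .
\end{equation}

For $\gamma_1,\gamma_2,\gamma_3\in\SL(2,\ZZ)$, put $g=\gamma_1^{-1}\gamma_2$, $h=\gamma_1^{-1}\gamma_3$ and
\[
\Delta(\gamma_1,\gamma_2,\gamma_3)=\tr(ghg^{-1}h^{-1})-2 .
\]
Over an algebraically closed field, this expression vanishes exactly when $g$ and $h$ have a common eigenline. In particular, $p$ divides $\Delta$ if the three matrices reduce into the same set $G_{\xi,\xi'}$. Fricke's identity gives $\Delta=x^2+y^2+z^2-xyz-4$, where $x,y,z$ are the traces of $\gamma_1^{-1}\gamma_2$, $\gamma_1^{-1}\gamma_3$ and $\gamma_2^{-1}\gamma_3$. Hence $|\Delta|\leq24R^6$ on the support of $\mu_m$.

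\begin{lem}\label{lem:walk}
If $\gamma_1,\gamma_2,\gamma_3$ are independent with law $\mu_m$, then $\Pr(\Delta=0)\leq3\rho^{2m}$. If $24R^6<p$, then $B(\mu_{m,p})\leq2\rho^{2m}$.
\end{lem}

\begin{proof}
Suppose that $\gamma_2\neq\pm\gamma_1$. Then $\gamma_1^{-1}\gamma_2$ has at most two eigenlines in $\CC^2$, and their stabilizers are solvable. So the condition $\Delta=0$ confines $\gamma_3$ to two cosets of amenable subgroups. The set $\{\pm\gamma_1\}$ is also such a coset. The first assertion now follows from (\ref{eq:kesten}).

If $24R^6<p$, any three elements of the support that reduce into $G_{\xi,\xi'}$ have $\Delta=0$. By the previous paragraph, all such elements lie in two cosets of amenable subgroups.
\end{proof}

\section{The main estimate}\label{sec:estimate}

The goal of this section is the next proposition, which bounds all four functionals on a product of measures.

\begin{prop}\label{prop:triple}
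Let $\nu_1,\nu_2,\nu_3$ be probability measures on $G$ and let $\nu=\nu_1*\nu_2*\nu_3$. Write $E_i=E(\nu_i)$, and similarly $L_i,B_i,Q_i,\theta_i$. Then
\begin{align}
E(\nu)&\ll(\log p)^6\bigl[(\theta_1\theta_3)^{1/2}E_2^{2/3}+(\theta_1+B_1)E_3\bigr],\label{eq:E}\\
L(\nu)&\ll E_2^{1/2}L_3^{1/4}+Q_1L_3,\label{eq:L}\\
B(\nu)&\ll E_2^{1/3}+B_1B_3,\label{eq:B}\\
Q(\nu_1*\nu_2)&\ll(L_1+L_2)^{1/2}+B_1.\label{eq:Q}
\end{align}
\end{prop}

We begin with a lemma on traces. Then we prove (\ref{eq:E}), and finally the other three inequalities.

\subsection{Traces of quotients}

\begin{lem}\label{lem:traces}
Let $x,y$ be independent and uniform in a set $A\subset G$. Then
\begin{enumerate}
\item $\sum_{t\in\Fp}\Pr\bigl(\tr(x^{-1}y)=t\bigr)^2\ll\theta(A)$;
\item $\Pr(x^{-1}y\in\Pi)\ll\theta(A)+B(u_A)$ for every plane $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\tr(x^{-1}y)=\langle x,y\rangle$. Let $y'$ be a third independent uniform element of $A$, and put $d=y-y'$. By the Cauchy--Schwarz inequality in $x$, the sum is at most $\Pr(\langle x,d\rangle=0)$. The event $d=0$ has probability $|A|^{-1}$. We split the remaining pairs $(y,y')$ in two classes.

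Consider first the pairs with $\det d\neq0$. Given $y$ and an invertible $d_0$, the equation
\[
\det(y-td_0)=1-t\langle y,d_0\rangle+t^2\det d_0=1
\]
has at most one nonzero root $t$. So $y$ and the plane $d^\perp$ determine $y'$. The planes $d^\perp$ thus form a multiset of size at most $|A|^2$, with multiplicities at most $|A|$. By Lemma \ref{lem:planes}, these pairs contribute $O(\theta(A))$ to the probability.

Consider now the pairs with $d\neq0$ and $\det d=0$. From $\det(y-d)=1$ we get $\langle y,d\rangle=0$. The event $x=\pm y$ has probability at most $2|A|^{-1}$, so fix $x\neq\pm y$. If $\langle x,d\rangle=0$, then $d$ lies in the two-dimensional space $V=\{x,y\}^\perp$. The determinant does not vanish identically on $V$, since otherwise $V=V^\perp$ would contain $y$. So there are at most two possibilities for $\Fp d$. Then $y'$ lies on one of two lines $\Fp y+\Fp d$, which has probability at most $2L(u_A)$.

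(2) Write $\Pi=\eta^\perp$. The condition is $y\in(x\eta)^\perp$. If $\det\eta=0$, this plane is singular for every $x$, and the probability is at most $B(u_A)$. Otherwise each plane $(x\eta)^\perp$ arises from at most two elements $x$, and Lemma \ref{lem:planes} applies with $m=2$.
\end{proof}

\subsection{The bound for $E$}

\begin{proof}[Proof of (\ref{eq:E})]
Suppose first that $\nu_i=u_{A_i}$. We prove the inequality in this case without the logarithm.

Let $x,x'$ have law $\nu_1$ and $y,y'$ have law $\nu_3$, all independent. Let $r_1$ and $r_3$ be the laws of $x'^{-1}x$ and $y'y^{-1}$. Note that $r_i\leq E_i$ pointwise. By convexity,
\[
E(\nu)\leq\sum_g\nu_2(g)\Pr(xgy=x'gy')=\sum_g\nu_2(g)\sum_ur_1(u)\,r_3(g^{-1}ug).
\]
The terms $u=\pm1$ contribute at most $2E_1E_3\leq2\theta_1E_3$. Let $\Phi(g)$ be the inner sum restricted to $u\neq\pm1$.

To each pair $(u,v)$ of conjugate noncentral elements of $G$ we attach the line
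\[
W_{u,v}=\{m\in\Mat:um=mv\},
\]
with weight $r_1(u)r_3(v)$. Adding the weights of coinciding lines, we get a function $\omega$ with $\Phi(g)=\sum_{W\ni g}\omega(W)$. Conjugate elements have the same trace, and $\tr(y'y^{-1})=\tr(y^{-1}y')$. So Cauchy--Schwarz and Lemma \ref{lem:traces}(1) show that the total weight is
\[
\Theta\leq\sum_tr_1\{\tr=t\}\,r_3\{\tr=t\}\ll(\theta_1\theta_3)^{1/2}.
\]

Suppose that $g\in W_{u,v}\subset\Pi$ for a plane $\Pi$. Then $v=g^{-1}ug$. Also $ug\in W_{u,v}$, so $u$ lies in the plane $\Pi g^{-1}$. The lines through $g$ inside $\Pi$ therefore have total weight at most $r_1(\Pi g^{-1})E_3$. By Lemma \ref{lem:traces}(2), the hypothesis of Lemma \ref{lem:broad} holds with some $D\ll(\theta_1+B_1)E_3$. That lemma and H\"older's inequality give
\[
\sum_g\nu_2(g)\Phi(g)\leq2D+\|\nu_2\|_3\Bigl(\sum_{\Phi(g)>2D}\Phi(g)^{3/2}\Bigr)^{2/3}\ll D+E_2^{2/3}\Theta,
\]
because $\|\nu_2\|_3=|A_2|^{-2/3}$. This settles the uniform case.

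Now let the $\nu_i$ be arbitrary. The points where $\nu_i\leq p^{-5}$ have total mass at most $p^{-2}$. Removing them changes $\|\nu\|_2$ by $O(p^{-2})$, which is acceptable since $\theta_1E_3\geq p^{-4}$. Partition the rest of the support of $\nu_i$ into $O(\log p)$ sets on which $\nu_i$ varies by a factor of at most $2$. If $A$ is one of them and $m=\nu_i(A)\leq1$, then $\frac12mu_A\leq\nu_i\leq2mu_A$ on $A$. Hence
\[
m^2E(u_A)\ll E_i,\qquad m\,\theta(A)\ll\theta_i,\qquad mB(u_A)\ll B_i .
\]
Take such sets $A_1,A_2,A_3$, with masses $m_1,m_2,m_3$. The uniform case and the last three inequalities yield
\[
(m_1m_2m_3)^2E(u_{A_1}*u_{A_2}*u_{A_3})\ll(\theta_1\theta_3)^{1/2}E_2^{2/3}+(\theta_1+B_1)E_3 .
\]
There are $O((\log p)^3)$ triples of sets, and the triangle inequality in $\ell^2(G)$ completes the proof.
\end{proof}

\subsection{The bounds for $L$, $B$ and $Q$}

In the next two proofs, $x$ and $y$ are independent with laws $\nu_1$ and $\nu_3$.

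\begin{proof}[Proof of (\ref{eq:L})]
Let $W=\Fp[X]g_0$ be a line that meets $G$, with $X$ traceless. Let $\omega$ be the law of the random line $x^{-1}Wy^{-1}$. In the notation of Lemma \ref{lem:broad}, we have $\Theta=1$ and
\[
\Phi(g)=\Pr(xgy\in W),\qquad\nu(W)=\sum_g\nu_2(g)\Phi(g).
\]
For fixed $x$ and $g$, the event $xgy\in W$ confines $y$ to a line. In particular $\Phi\leq L_3$.

Let $\Pi$ be a plane containing $g$. Since $\Pi g^{-1}$ contains the identity, it equals $Z^\perp$ for a nonzero traceless $Z$. If the random line contains $g$, it equals $\Fp[x^{-1}Xx]g$. If it also lies in $\Pi$, then $\tr(x^{-1}XxZ)=0$. This condition on $x$ has probability at most $Q_1$, so we may take $D=Q_1L_3$. Lemma \ref{lem:broad} gives $\sum_{\Phi(g)>2D}\Phi(g)^2\ll L_3^{1/2}$. By Cauchy--Schwarz, $\nu(W)\ll D+E_2^{1/2}L_3^{1/4}$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:B})]
Fix $\xi,\xi'$, and let $f$ and $f'$ be the laws of $y\xi$ and $x^{-1}\xi'$. Then
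\[
\nu(G_{\xi,\xi'})=\sum_g\nu_2(g)\Phi(g),\qquad\text{where now}\quad\Phi(g)=\sum_\zeta f(\zeta)f'(g\zeta).
\]
Each term of $\Phi(g)$ is at most $D=B_1B_3$. If $\Phi(g)>4D$, it follows that
\[
\sum_{\zeta_1,\zeta_2,\zeta_3\text{ distinct}}\ \prod_{j=1}^3f(\zeta_j)f'(g\zeta_j)\geq\Phi(g)(\Phi(g)-D)(\Phi(g)-2D)\geq\tfrac14\Phi(g)^3 .
\]
The images of three distinct points determine $g$ up to sign. So the left-hand side, summed over $g\in G$, is at most $2$. H\"older's inequality now gives
\[
\nu(G_{\xi,\xi'})\leq4D+2\|\nu_2\|_{3/2}\leq4D+2E_2^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{eq:Q})]
Fix $X$ and $Z$. If $Z$ is nilpotent with kernel $\zeta$, then $\tr(g^{-1}XgZ)=0$ exactly when $g\zeta$ is an eigenline of $X$. This event has measure at most $2B(\nu_1*\nu_2)\leq2B_1$. The case of nilpotent $X$ is symmetric.

Assume that $X$ and $Z$ are invertible. Write $g=xy$, where now $x$ and $y$ are independent with laws $\nu_1$ and $\nu_2$. In the projective plane of traceless matrices, the event says that the point $[x^{-1}Xx]$ lies on the line $(yZy^{-1})^\perp$. The point determines $x^{-1}Xx$ up to sign, so it confines $x$ to two lines of $\Mat$. Thus the atoms of the random point are at most $2L_1$. Likewise, those of the random line are at most $2L_2$.

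By Cauchy--Schwarz, the square of the probability of the event is at most the probability that two independent copies of the point both lie on the line. In that case either the two points coincide, or they determine the line. So this square is at most $2L_1+2L_2$.
\end{proof}

\section{Iteration of the main estimate}\label{sec:iteration}

In Subsection \ref{sub:exponents} we turn Proposition \ref{prop:triple} into a recursion for exponents and prove Theorem \ref{thm:finite}. In Subsection \ref{sub:norms} we apply the recursion to walks on $\SL(2,\ZZ)$.

\subsection{The recursion}\label{sub:exponents}

Suppose that, for each $p$ in an infinite set of primes, we are given a nonempty family $\Mc_p$ of probability measures on $\SL(2,\Fp)$. For $k\geq1$ put
\[
e(k)=\liminf_{p\to\infty}\ \inf_{\nu_1,\dots,\nu_k\in\Mc_p}\frac{-\log E(\nu_1*\dots*\nu_k)}{\log p}.
\]
Define $l(k)$, $b(k)$ and $q(k)$ in the same way from $L$, $B$ and $Q$. These four functions are nondecreasing, and $e\geq b$ and $l\geq b$. Let $h=\min\{e/2,l,1\}$. For $k=k_1+k_2+k_3$, Proposition \ref{prop:triple} gives
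\begin{align}
e(k)&\geq\min\Bigl\{\tfrac12h(k_1)+\tfrac23e(k_2)+\tfrac12h(k_3),\ \min\{h(k_1),b(k_1)\}+e(k_3)\Bigr\},\label{eq:e}\\
l(k)&\geq\min\bigl\{\tfrac12e(k_2)+\tfrac14l(k_3),\ q(k_1)+l(k_3)\bigr\},\label{eq:l}\\
b(k)&\geq\min\bigl\{\tfrac13e(k_2),\ b(k_1)+b(k_3)\bigr\},\label{eq:b}\\
q(k_1+k_2)&\geq\min\bigl\{\tfrac12l(k_1),\ \tfrac12l(k_2),\ b(k_1)\bigr\}.\label{eq:q}
\end{align}
We say that $k$ \emph{reaches} $\sigma$ if
\[
e(k)\geq\sigma,\qquad l(k)\geq\tfrac12\sigma,\qquad b(k)\geq\tfrac3{10}\sigma,\qquad q(k)\geq\tfrac3{20}\sigma .
\]

\begin{prop}\label{prop:iterate}
If $k_0$ reaches $\sigma\in(0,2]$, then $e(k)\geq\frac{12}5$ for all
\[
k\geq5k_0\Bigl(\frac{12}{5\sigma}\Bigr)^{25/4}.
\]
\end{prop}

\begin{proof}
Put $U=5^{4/25}<1.2938$ and $V=3^{4/25}>1.1921$. Suppose that $k_1$ reaches $\sigma_1\leq2$ and that $k_2$ reaches $V\sigma_1$. Then $h(k_1)\geq\sigma_1/2$. For $k=2k_1+k_2$, the inequalities (\ref{eq:e})--(\ref{eq:q}) give
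\begin{align*}
e(k)/\sigma_1&\geq\min\{\tfrac12+\tfrac23V,\ \tfrac{13}{10}\}>1.2947>U,\\
l(k)/\sigma_1&\geq\min\{\tfrac12V+\tfrac18,\ \tfrac{13}{20}\}=0.65>\tfrac12U,\\
b(k)/\sigma_1&\geq\min\{\tfrac13V,\ \tfrac35\}>0.397>\tfrac3{10}U,\\
q(k)/\sigma_1&\geq\min\{\tfrac14,\ \tfrac3{10}\}=0.25>\tfrac3{20}U.
\end{align*}
So $2k_1+k_2$ reaches $U\sigma_1$.

For real $x\geq1$ let $\sigma(x)=\sigma\cdot(x/5)^{4/25}$. We claim that $k_0\lfloor x\rfloor$ reaches $\sigma(x)$ as long as $\sigma(x)\leq\frac{12}5$. This is clear for $x\leq5$. For $x>5$ we use induction on $\lceil x\rceil$, with
\[
k_1=k_0\lfloor x/5\rfloor,\qquad k_2=k_0\lfloor3x/5\rfloor,\qquad\sigma_1=\sigma(x/5).
\]
We have $\sigma(3x/5)=V\sigma_1$ and $\sigma(x)=U\sigma_1$, whence $\sigma_1\leq2$. Also $2k_1+k_2\leq k_0\lfloor x\rfloor$. The claim follows from the previous paragraph. Now take $x$ with $\sigma(x)=\frac{12}5$.
\end{proof}

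\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\Mc_p$ consist of all $\nu$ with $B(\nu)\leq p^{-b}$. It contains $u_G$. The numbers $e(1)$, $l(1)$ and $b(1)$ are at least $b$, and $q(2)\geq b/2$ by (\ref{eq:q}). So $k_0=2$ reaches $b$. Since $10\cdot(12/5)^{25/4}<2400$, Proposition \ref{prop:iterate} shows that $E(\nu)\leq p^{-12/5+o(1)}$, uniformly over the products $\nu$ in the statement. As $\frac{12}5>\frac73$, this and (\ref{eq:quasi}) give both conclusions.
\end{proof}

In the arithmetic setting we know more about $e$ than about $b$ at the outset. The next lemma lets us take advantage of this.

\begin{lem}\label{lem:start}
If $e(k_1)\geq\sigma$ and $b(k_2)\geq\sigma/12$, then $10k_1+12k_2$ reaches $\sigma$.
\end{lem}

\begin{proof}
By (\ref{eq:b}), the integer $k_3=k_2+k_1+k_2$ has $b(k_3)\geq\sigma/6$. For the same reason, $k_4=k_3+k_1+k_3$ has $l(k_4)\geq b(k_4)\geq\sigma/3$. Then $q(2k_4)\geq\sigma/6$ by (\ref{eq:q}), and $l(2k_4+k_1+k_4)\geq\sigma/2$ by (\ref{eq:l}). Finally $3k_4+k_1=10k_1+12k_2$.
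\end{proof}

\subsection{Proof of Theorem \ref{thm:norms}}\label{sub:norms}

In both parts we choose an integer $m=m(p)$ and take $\Mc_p=\{\mu_{m,p}\}$. Implied constants may now depend on $\mu$.

Let $|a|\leq\mu$ and put $a^*(\gamma)=\overline{a(\gamma^{-1})}$. The function $(a^**a)^{*mk}$ is dominated by $\mu_{mk}$, and its image under $\pi$ has norm $\|\pi(a)\|^{2mk}$. By (\ref{eq:quasi}), for fixed $k$,
\begin{equation}\label{eq:power}
e(k)\geq\tfrac{12}5\quad\Longrightarrow\quad N_p(\mu)^{2mk}\leq p^{-1/5+o(1)}.
\end{equation}

\begin{proof}[Proof of (1)]
Let $m$ be the largest integer with $24H^{12m}<p$, so that $p\asymp H^{12m}$. Lemma \ref{lem:walk} gives $b(1)\geq\alpha/6$. The support of $\mu_{6m}$ consists of matrices with entries smaller than $p/2$ in absolute value, so reduction modulo $p$ is injective on it. By (\ref{eq:kesten}), $E(\mu_{6m,p})\leq\rho^{24m}$, and hence $e(6)\geq2\alpha$.

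By Lemma \ref{lem:start}, $k_0=72$ reaches $2\alpha$. Proposition \ref{prop:iterate} then gives $e(k)\geq\frac{12}5$ for
\[
k=\Bigl\lceil360\Bigl(\frac6{5\alpha}\Bigr)^{25/4}\Bigr\rceil\leq1127\,\alpha^{-25/4}.
\]
From (\ref{eq:power}) we obtain $N_p(\mu)\leq H^{-6/(5k)+o(1)}$. This suffices, because $\frac56\cdot1127<950$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $P$ be a power of $2$. For the primes $p\in[P,2P)$, let $m$ be the least integer with $\rho^{4m}\leq P^{-1}$. Then $H^{2m}=P^{O(1)}$, and a nonzero integer of size $P^{O(1)}$ has $O(1)$ prime factors in $[P,2P)$. Hence, for independent $\gamma_1,\gamma_2,\gamma_3$ with law $\mu_m$,
\[
\sum_{P\leq p<2P}\Bigl[\Pr(\gamma_1\neq\gamma_2,\ \gamma_1\equiv\gamma_2\bmod p)+\Pr(\Delta\neq0,\ p\mid\Delta)\Bigr]\ll1 .
\]
We discard the $O(P^{99/100})$ primes for which the bracket exceeds $P^{-99/100}$. Summing over $P$, at most $O(X^{99/100})$ primes up to $X$ are discarded. For the others, (\ref{eq:kesten}) and Lemma \ref{lem:walk} give
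\[
E(\mu_{m,p})\leq2P^{-99/100},\qquad B(\mu_{m,p})^3\leq\Pr(p\mid\Delta)\leq4P^{-1/2}.
\]
Along the remaining primes we therefore have $e(1)\geq0.99$ and $b(1)\geq\frac16$. By Lemma \ref{lem:start}, $k_0=22$ reaches $0.99$. Proposition \ref{prop:iterate} gives $e(k)\geq\frac{12}5$ for $k=27900$. Since $p\asymp\rho^{-4m}$, we conclude from (\ref{eq:power}) that $N_p(\mu)\leq\rho^{2/(5k)+o(1)}$. Finally $\frac52k<70000$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to pass from Theorem \ref{thm:norms} to the spectrum of $S_p$. We use transfer operators for resonances in Subsection \ref{sub:res}, and radial kernels for eigenvalues in Subsection \ref{sub:eig}. By strong approximation \cite{MVW}, we may assume that $\Gamma/\Gamma_p=\SL(2,\Fp)$. Implied constants may depend on $\Gamma$.

\subsection{Resonances of Schottky surfaces}\label{sub:res}

Let $\Gamma$ be a Schottky group, with disks $D_i$ and generators $\gamma_i$, $i\in\mathcal A$. For a reduced word $w=(i_1,\dots,i_n)$, let $w'=(i_1,\dots,i_{n-1})$ and $\gamma_{w'}=\gamma_{i_1}\cdots\gamma_{i_{n-1}}$. Given a finite set $\Bc$ of reduced words of length at least $2$ and a unitary representation $(\pi,V)$ of $\Gamma$, the transfer operator is
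\[
\Lc_{\Bc,s,\pi}f(z)=\sum_{w\in\Bc\text{ ending in }j}\gamma_{w'}'(z)^s\,\pi(\gamma_{w'}^{-1})f(\gamma_{w'}z),\qquad z\in D_j .
\]
It acts on the Bergman space of holomorphic functions $f:\bigcup_iD_i\to V$. We write $\Lc_{s,\pi}$ when $\Bc$ is the set of all reduced words of length $2$. We need the following known facts; see \cite{BD,MN} and \cite[Sections 2.3 and 3]{CM}.

\begin{enumerate}
\item[(a)] The Selberg zeta function of $S_p$ is $\prod_\pi\det(1-\Lc_{s,\pi})^{\dim\pi}$, over the irreducible representations of $\Gamma/\Gamma_p$. The factor of the trivial representation is the zeta function of $S$. In $\re s>0$, the zeros are the resonances, with multiplicities, and all of them have $\re s\leq\delta$.
\item[(b)] For small $\tau>0$ there is a set $\Bc(\tau)$ of reduced words of length at least $2$ such that $\Lc_{s,\pi}f=f$ implies $\Lc_{\Bc(\tau),s,\pi}f=f$.
\item[(c)] We have $\#\Bc(\tau)\asymp\tau^{-\delta}$. Each $w\in\Bc(\tau)$ has length $\ll\log(1/\tau)$ and satisfies $\|\gamma_{w'}\|\ll\tau^{-1/2}$. If $w$ ends in $j$, then $|\gamma'_{w'}|\asymp\tau$ on $D_j$, and $\gamma'_{w'}$ takes no negative real value there.
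\item[(d)] Let $c_i$ and $r_i$ be the center and radius of $D_i$. There is $\vartheta<1$ such that $|\gamma_{w'}z-c_i|\leq\vartheta r_i$ whenever $w$ has length at least $2$, starts with $i$ and ends in $j$, and $z\in D_j$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_\tau$ be the uniform probability measure on $\{\gamma_{w'}^{-1}:w\in\Bc(\tau)\}$. This set has $\asymp\tau^{-\delta}$ elements, all of norm at most some $H\asymp\tau^{-1/2}$. Haagerup's inequality \cite{Ha} says that a function supported on the words of length $n$ in a free group has convolution norm at most $n+1$ times its $\ell^2$-norm. With (c), it gives
\[
\rho(\mu_\tau)\ll(\log(1/\tau))^{3/2}\,\tau^{\delta/2}.
\]
So for any fixed $\alpha\in(0,\delta)$ we have $\rho(\mu_\tau)\leq H^{-\alpha}$ once $\tau$ is small.

Let $s$ be a new resonance of $S_p$ with $0<\re s\leq\delta$ and $|\im s|\leq T$. By (a), there are a nontrivial irreducible $\pi$ and a nonzero $f$ with $\Lc_{s,\pi}f=f$. This equation and (d) show that $f$ is bounded, and we normalize $\sup\|f\|=1$. On $D_i$ we expand
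\[
f(z)=\sum_{n\geq0}\Bigl(\frac{z-c_i}{r_i}\Bigr)^nf_{i,n},\qquad\|f_{i,n}\|\leq1 .
\]
Fix $z\in D_j$. By (b),
\[
f(z)=\sum_{i\in\mathcal A}\sum_{n\geq0}\pi(a_{i,n})f_{i,n},\qquad a_{i,n}(\gamma_{w'}^{-1})=\gamma_{w'}'(z)^s\Bigl(\frac{\gamma_{w'}z-c_i}{r_i}\Bigr)^n .
\]
Here $w$ runs through the words of $\Bc(\tau)$ that start with $i$ and end in $j$, and $a_{i,n}$ vanishes elsewhere. By (c) and (d), we have $|a_{i,n}|\ll_T\vartheta^n\tau^{\re s-\delta}\mu_\tau$. Summing over $i$ and $n$ and taking the supremum over $z$, we find that
\begin{equation}\label{eq:final}
1\ll_T\tau^{\re s-\delta}N_p(\mu_\tau),
\end{equation}
with a constant that does not depend on $\tau$, $p$ or $s$.

For part (1), put $\eta=\delta^{25/4}/2000$. Choose $\alpha<\delta$ so that $\kappa=\alpha^{25/4}/950$ exceeds $2\eta$. For each fixed small $\tau$, Theorem \ref{thm:norms}(1) gives $N_p(\mu_\tau)\leq H^{-\kappa}$ for large $p$. If $\re s\geq\delta-\eta$, then (\ref{eq:final}) becomes $1\ll_T\tau^{\kappa/2-\eta}$. This is false if $\tau$ has been chosen small enough in terms of $\Gamma$ and $T$.

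For part (2), put $\eta=\delta/150000$ and choose $\alpha<\delta$ so that $\kappa=\alpha/70000$ exceeds $2\eta$. The same argument applies, with Theorem \ref{thm:norms}(2) for the single measure $\mu_\tau$.
\end{proof}

\subsection{Eigenvalues of finitely generated groups}\label{sub:eig}

Let $\Gamma$ be as in Theorem \ref{thm:cusps}, and put $s_0=\delta-(2\delta-1)^{25/4}/2000>\frac12$. A new eigenvalue $s(1-s)$ of $S_p$ gives a nontrivial irreducible representation $(\pi,V)$ of $\SL(2,\Fp)$ and a nonzero eigenfunction in the Hilbert space
\[
\mathcal H_\pi=\{u:\Hyp\to V\ :\ u(\gamma z)=\pi(\gamma)u(z)\text{ for }\gamma\in\Gamma,\ \ |u|\in L^2(S)\}.
\]
We first check that such an eigenfunction cannot escape into the ends of $S$. This plays the role of the collar lemmas of \cite{Ga}.

\begin{lem}\label{lem:mass}
There is a compact set $\Omega\subset S$ such that every eigenfunction $u\in\mathcal H_\pi$ with parameter $s\in[s_0,1]$ satisfies $\int_\Omega|u|^2\gg\|u\|^2$, uniformly in $p$, $\pi$ and $s$.
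\end{lem}

\begin{proof}
Outside a compact set, $S$ is a finite union of cusps and funnels. Let $\phi=-\log y$ in a cusp with standard coordinates $x+iy$. In a funnel, let $\phi$ be the distance to the boundary geodesic. Then $|\nabla\phi|=1$, and $\dv\nabla\phi$ equals $1$ in the cusps and $\tanh\phi$ in the funnels. Fix $\eps>0$ with $(1-\eps)^2/4>s_0(1-s_0)$. If $v$ is supported far enough out in the ends, integration by parts gives
\[
(1-\eps)\|v\|^2\leq\int|v|^2\dv\nabla\phi\leq2\|v\|\,\|\nabla v\| .
\]
Let $\chi$ be a smooth function supported in that region and equal to $1$ outside a compact set $\Omega$. Apply the inequality to $v=\chi u$, and use the identity
\[
\|\nabla(\chi u)\|^2=s(1-s)\|\chi u\|^2+\|u\nabla\chi\|^2 .
\]
We get $\|\chi u\|^2\ll\int_\Omega|u|^2$, and the lemma follows.
\end{proof}

Let $K_r$ be the integral operator on $\Hyp$ whose kernel is the indicator function of $d(z,w)\leq r$, where $r\geq1$. We use three standard estimates. It multiplies an eigenfunction with parameter $s\in[\frac12,1]$ by a number $\gg e^{sr}$. Its norm on $L^2(\Hyp)$ is $\ll re^{r/2}$. The kernel $k_r$ of $K_r^2$, which is the area of the intersection of two disks, is $\ll e^{r-d(z,w)/2}$ and vanishes for $d(z,w)>2r$.

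\begin{proof}[Proof of Theorem \ref{thm:cusps}]
Let $\mu^H$ be the uniform probability measure on $\{\gamma\in\Gamma:\|\gamma\|\leq H\}$. By Lax and Phillips \cite{LP}, this set has $\asymp H^{2\delta}$ elements. Recall that $d(i,\gamma i)=2\log\|\gamma\|$. To estimate $\rho(\mu^H)$, spread a nonnegative function on $\SL(2,\ZZ)$ over the translates of a small disk in $\Hyp$, and compare with $K_r$ for $r=2\log H+O(1)$. This gives
\[
\rho(\mu^H)\ll H^{1-2\delta}\log H\qquad(H\geq2).
\]
Choose $\alpha\in(0,2\delta-1)$ so that $\kappa=\alpha^{25/4}/950$ exceeds $2(\delta-s_0)$. By Theorem \ref{thm:norms}(1), there is $H_0$ such that, for each $H\geq H_0$, we have $N_p(\mu^H)\leq H^{-\kappa}$ for large $p$.

Let $u\in\mathcal H_\pi$ be an eigenfunction with $s\geq s_0$, where $\pi$ is nontrivial. Let $\psi$ equal $u$ over $\Omega$ and vanish elsewhere. The operator $K_r$ is self-adjoint on $\mathcal H_\pi$, so Lemma \ref{lem:mass} gives
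\[
\|K_r\psi\|\geq\frac{|\langle\psi,K_ru\rangle|}{\|u\|}\gg e^{s_0r}\|\psi\| .
\]
On the other hand, lift $\Omega$ to a bounded subset $\widetilde\Omega$ of a fundamental domain. Unfolding $\langle K_r^2\psi,\psi\rangle$, we get
\[
\|K_r\psi\|^2\ll\|\psi\|^2\sup_{z,w\in\widetilde\Omega}\Bigl\|\sum_{\gamma\in\Gamma}k_r(z,\gamma w)\pi(\gamma)\Bigr\| .
\]
The coefficients $k_r(z,\gamma w)$ are $\ll e^r/\|\gamma\|$, and they vanish unless $\|\gamma\|\ll e^r$. Split the sum into the ranges $H/2<\|\gamma\|\leq H$, with $H$ a power of $2$. On such a range the coefficients are $\ll e^rH^{2\delta-1}\mu^H(\gamma)$. The ranges with $H<H_0$ contribute $O(e^r)$.

For fixed $r$ only finitely many $H$ occur. So when $p$ is large in terms of $r$, we obtain
\[
e^{2s_0r}\ll e^r\sum_{H\ll e^r}H^{2\delta-1-\kappa}\ll e^{(2\delta-\kappa)r},
\]
where we used $\kappa<2\delta-1$. The implied constants do not depend on $r$ or $p$. Since $2s_0>2\delta-\kappa$, this is a contradiction if $r$ has been fixed large enough.
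\end{proof}

\end{document}
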